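\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathcal{F}}

\title{A short proof of indistinguishability for free spanning forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the free uniform or the free minimal spanning forest of a unimodular quasitransitive graph differs from the wired one. Then it has one or infinitely many components, each has infinitely many ends, and no invariant property tells them apart. We give a short proof of this theorem of Tim\'ar, whose uniform case is also due to Hutchcroft and Nachmias. All three assertions come from a single application of Birkhoff's theorem to the nonbacktracking walk on the forest. The proof needs no pivotal edges, no Radon--Nikodym estimates, and no information on the transience or growth of the trees. It applies to a class of forests that contains the weakly insertion tolerant ones.
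\end{abstract}

\section{Introduction}

We study the components of the Free Uniform Spanning Forest (FUSF) and the Free Minimal Spanning Forest (FMSF) when these differ from their wired versions (WUSF and WMSF). Our argument works for every invariant spanning forest that has a tree with at least three ends and tolerates a certain exchange of edges (Definition \ref{def:ET}). See \cite{LP} for background on the four forests.

Our aim is a simpler proof of the two main theorems of Tim\'ar \cite{T}.

\begin{theorem}\label{thm:USF}
Let $G$ be a unimodular quasitransitive graph with FUSF $\neq$ WUSF. Then the FUSF has the following properties almost surely.
\begin{enumerate}
\item The number of its components is 1 or infinite.
\item All its components have infinitely many ends.
\item A given invariant measurable property holds for all its components or for none.
\end{enumerate}
\end{theorem}

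\begin{theorem}\label{thm:MSF}
Let $G$ be a unimodular quasitransitive graph with FMSF $\neq$ WMSF. Then the FMSF has properties 1--3 almost surely.
\end{theorem}

The theorems answer questions from \cite{BLPS} and \cite{LPS}. Theorem \ref{thm:USF} was proved independently by Hutchcroft and Nachmias \cite{HN}, who also treat the WUSF. Theorem \ref{thm:MSF} was first obtained from \cite{T06} and the operator algebraic work of Chifan and Ioana \cite{CI}. The proofs of Part 3 in \cite{T} and \cite{HN} adapt the method of Lyons and Schramm \cite{LS}. They show that all trees are transient, produce pivotal modifications, locate these along a random walk, and bound the resulting change of measure. Part 1 then takes a separate argument, based on exponential growth in \cite{T} and on cluster frequencies in \cite{HN}.

Here we attach to each infinite branch of a tree a notion of density for vertex sets, which depends on that branch alone. By the ergodic theorem, every finite invariant function is bounded on a set of density close to 1. If two typical forests share a branch, then two such sets, one from each forest, have infinitely many common points. Exchanging one edge for another produces such a pair of forests, and Parts 1--3 follow from three choices of the function.

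Several ingredients come from earlier work. Approximating a property by local events and following a stationary walk is the idea of \cite{LS}. The use of ergodic averages along a ray shared by two configurations is in the spirit of Hopf's argument for geodesic flows \cite{Ho}. Edge exchanges are central to \cite{T} and \cite{HN}, and the proofs in Section \ref{s:ET} are pared-down versions of those in \cite{T}, as is the use of isolated ends for Part 2. Closest to our Part 3 are two recent papers. El Alami, Pete and Tim\'ar \cite{EPT} extend the pivotal method to stationary sequences of vertices, and show that a cluster onto which a branch can be grafted is indistinguishable from the donor. Baccelli and Khezeli \cite{BK} reduce component properties to tail properties of branches in one- and two-ended forests. What we add is the density lemma (Lemma \ref{lem:density}), the deduction of all three parts from it, and a weaker exchange property that is quick to check for the FMSF.

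Theorems \ref{thm:USF} and \ref{thm:MSF} follow from Lemmas \ref{lem:USF} and \ref{lem:MSF}, together with Theorem \ref{thm:number} (Part 1), Theorem \ref{thm:ends} (Part 2) and Theorem \ref{thm:indist} (Part 3). As in \cite{T}, we start from the known fact that under either hypothesis the free forest a.s.\ has \emph{some} tree with infinitely many ends. For transitive graphs this is \cite[Proposition 10.11]{BLPS} and \cite[Proposition 3.5(e)]{LPS}. The reason is the same in general: the wired forest has expected degree 2 and is dominated by the free one, and expected degree above 2 forces such a tree \cite[Theorem 6.2 and Section 7]{AL}. Both free forests are ergodic, being tail trivial \cite{BLPS,LPS}. Unimodular random graphs are discussed in Remark \ref{rem:URG}.

\medskip

Throughout, $G=(V,E)$ is infinite, connected and locally finite, $B(v,r)$ is the ball of radius $r$ around $v$ in $G$, and $\partial K$ is the set of edges with exactly one endpoint in $K\subset V$. A \emph{spanning forest} is an acyclic $\omega\subset E$ all of whose components are infinite. The component of $v$ is $C_v$. A \emph{ray} is a one-way infinite simple path. For $e\in E$ and $f\in E\cup\{\emptyset\}$ we write $\pi_e^f\omega=(\omega\cup\{e\})\setminus\{f\}$, where $f=\emptyset$ means that nothing is removed. \emph{Invariant} means measurable and invariant under the diagonal action of $\mathrm{Aut}(G)$.

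\begin{definition}[{\bf Exchange tolerance}]\label{def:ET}
A random spanning forest $\F$ is \emph{exchange tolerant} if, for every Borel set $\Omega\subset 2^E$ with $\P(\F\in\Omega)=1$, almost every $\omega$ has the following property. Whenever $e=\{x,y\}\in E$ joins two different trees of $\omega$ and $S$ is a finite path in $\omega$ starting at $x$, there is an $f\in(\omega\setminus S)\cup\{\emptyset\}$ such that $\pi_e^f\omega\in\Omega$ and the component of $y$ in $\omega\setminus\{f\}$ is infinite.
\end{definition}

Weak insertion tolerance, as defined in \cite{T}, asks for more. For each $e=\{x,y\}$ and $r$ it requires a measurable choice of $f$, empty or in $C_x\setminus B(x,r)$, such that $\omega\mapsto\pi_e^f\omega$ maps non-null subsets of $\{C_x\ne C_y\}$ to non-null sets. In that case the configurations mapped outside $\Omega$ form a null set, and taking $r$ large gives Definition \ref{def:ET}. So Theorems \ref{thm:ends}, \ref{thm:number} and \ref{thm:indist} also contain the general results of \cite{T} on weakly insertion tolerant spanning forests.

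\begin{definition}[{\bf The free forests}]
The FUSF is the weak limit of the uniform spanning trees $T_n$ of an exhaustion of $G$ by finite connected subgraphs $G_n$. For an injective $\lambda:E\to[0,1]$, let $F(\lambda)$ be the set of edges that are not $\lambda$-maximal on any cycle. The FMSF is $F(\lambda)$ for i.i.d.\ uniform labels $\lambda$.
\end{definition}

\begin{lemma}\label{lem:USF}
The FUSF of every graph is exchange tolerant.
\end{lemma}

\begin{lemma}\label{lem:MSF}
If $G$ is unimodular and quasitransitive and FMSF $\ne$ WMSF, then the FMSF is exchange tolerant.
\end{lemma}

Unimodularity gives the Mass Transport Principle (MTP), see \cite[Chapter 8]{LP}. There is a random vertex $o$, independent of the forest and lying in each orbit with positive probability, such that
\[
\E\sum_v m(\F,o,v)=\E\sum_v m(\F,v,o)
\]
for every invariant random forest $\F$ and every invariant $m\ge0$.

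\section{The free forests are exchange tolerant}\label{s:ET}

\begin{proof}[Proof of Lemma \ref{lem:USF}]
Fix $e=\{x,y\}$ and a finite $K\subset V$ with $x\in K$, $y\notin K$. For $N\subset 2^E$ put
\[
N^*=\{\omega:\ e\notin\omega,\text{ and }\pi_e^f\omega\in N\text{ for all }f\in\omega\cap\partial K\}.
\]
Let $G_n$ contain $\partial K$, and let $T\in N^*$ be a spanning tree of $G_n$. The path from $x$ to $y$ in $T$ has an edge $f\in\partial K$. Then $\pi_e^fT$ is a spanning tree that belongs to $N$, and the pair $(\pi_e^fT,f)$ determines $T$. Hence $\P(T_n\in N^*)\le|\partial K|\,\P(T_n\in N)$. If $N$ depends on finitely many edges, then so does $N^*$, and in the limit
\[
\P(\F\in N^*)\le|\partial K|\,\P(\F\in N).
\]
The operation $*$ is monotone and commutes with increasing unions, so this inequality extends to open $N$. By outer regularity, $N^*$ is null whenever $N$ is.

Take $N=2^E\setminus\Omega$. Almost surely, for all $e$ and $K$ as above with $e\notin\omega$, some $f\in\omega\cap\partial K$ has $\pi_e^f\omega\in\Omega$. Given $e$ and $S$ as in Definition \ref{def:ET}, let $K$ be the vertex set of $S$. Then $f$ is an edge of $C_x$ outside $S$, and $C_y$ is left intact.
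\end{proof}

For the FMSF we use two classical facts about percolation, which \cite{T} uses as well. A \emph{$p$-cluster} is a component of $\{g\in E:\lambda(g)<p\}$, and $p_c$ is the critical probability. The \emph{invasion tree} of a vertex is grown from it by repeatedly adding the edge of least label that leaves the current vertex set. It is contained in $F(\lambda)$, since a cycle that crosses a cut does so at least twice. Under the hypotheses of Lemma \ref{lem:MSF} the following hold a.s.
\begin{itemize}
\item[(P1)] All $p_c$-clusters are finite.
\item[(P2)] For each $p>p_c$, each invasion tree has only finitely many edges with label at least $p$.
\end{itemize}
Indeed, FMSF $\neq$ WMSF makes $G$ nonamenable \cite[Section 3]{LPS}, and (P1) holds on nonamenable unimodular quasitransitive graphs (\cite{BLPS99}, \cite[Chapter 8]{LP}). On a quasitransitive graph, every invasion tree meets an infinite $p$-cluster if $p>p_c$ (\cite{HPS}, \cite[Lemma 3.11]{LPS}). From then on it uses only labels below $p$, which gives (P2).

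We also need the effect of lowering one label. This is essentially \cite[Lemma 3.15]{LPS}.

\begin{proposition}\label{prop:lower}
Let $\lambda,\lambda'$ be injective labellings that agree off $e$, with $\lambda'(e)<\lambda(e)$. Then $F(\lambda')\subset F(\lambda)\cup\{e\}$, and $F(\lambda)\setminus F(\lambda')$ has at most one element. If it has an element $f$, then $e\notin F(\lambda)$ and $f$ is $\lambda'$-maximal on a cycle through $e$.
\end{proposition}

\begin{proof}
An edge other than $e$ that is maximal on a cycle remains so, which gives the inclusion. An edge $f\in F(\lambda)\setminus F(\lambda')$ is $\lambda'$-maximal but not $\lambda$-maximal on some cycle $Z_f$. So $f\neq e$, and $e$ is the $\lambda$-maximal edge of $Z_f$. Suppose that $f,g$ are two such edges, with $\lambda(f)<\lambda(g)$. Then $Z_f\triangle Z_g$ contains $g$ but not $e$. It therefore contains a cycle on which $g$ is $\lambda$-maximal, contradicting $g\in F(\lambda)$.
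\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:MSF}]
Multiplying the labels of a fixed finite set of edges by a fixed $t\in(0,1)$ gives a labelling whose law is absolutely continuous with respect to that of $\lambda$. So a.s.\ all labellings obtained in this way with rational $t$ are injective and have their forest in $\Omega$. Fix such a $\lambda$ that satisfies (P1) and (P2) and has no label equal to $p_c$. Let $\omega=F(\lambda)$, and let $e=\{x,y\}$ and $S$ be as in Definition \ref{def:ET}.

The $p_c$-clusters of the vertices of $S$ are finite, so they are also $p$-clusters for some $p>p_c$. Let $K$ be the union of their vertex sets. All labels on $\partial K$ are at least $p$. Invasion spans a finite $p$-cluster before leaving it, so $K\subset C_x$. Take a ray $P$ from $y$ in the invasion tree of $y$. Let $D\subset\omega$ consist of the edges of $S$ and the finitely many edges of $P$ with label at least $p$. Then $D\cap\partial K=\emptyset$ and $e\in\partial K$.

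Obtain $\lambda'$ by multiplying the labels on $D\cup\{e\}$ by a rational $t$, so small that they all fall below the labels of all other edges touching $D\cup\{e\}$. Since $D\cup\{e\}$ is acyclic, none of its edges is $\lambda'$-maximal on a cycle. Thus $D\cup\{e\}\subset F(\lambda')\in\Omega$.

Now lower these labels one at a time, that of $e$ last. By Proposition \ref{prop:lower}, only the last step changes the forest. So $F(\lambda')=\pi_e^f\omega$, where either $f=\emptyset$, or $f\in\omega\setminus D$ is $\lambda'$-maximal on a cycle through $e$. Such a cycle crosses $\partial K$ at a second edge, whose label is unchanged and at least $p$. Hence $\lambda(f)\ge p$, and $f\notin D$ gives $f\notin P$. In both cases $f\notin S$, and $\omega\setminus\{f\}$ contains the ray $P$.
\end{proof}

\section{Ends and the number of components}\label{s:ends}

In this section and the next, $G$ is unimodular and quasitransitive, and $\F$ is an invariant, exchange tolerant spanning forest that a.s.\ has a tree with at least three ends. We do not assume ergodicity.

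A \emph{trunk edge} of a forest $\omega$ is an edge that lies on a bi-infinite simple path of $\omega$. The number $d(v)$ of trunk edges at $v$ is 0 or at least 2. Call $v$ a \emph{fork} if $d(v)\ge3$. A tree has at least three ends exactly when it has a fork. For a trunk edge $\{u,v\}$, the \emph{branch} $H_{uv}$ is the component of $v$ after this edge is deleted, rooted at $v$.

Each branch $H$ carries a random ray $X_0,X_1,\dots$, whose law we denote by $\P_H$. It starts at the root, and $X_{i+1}$ is uniform among the $d(X_i)-1$ children of $X_i$ that have infinitely many descendants. Define the \emph{density} of $U\subset V$ in $H$ by
\[
\mu_H(U)=\liminf_{n\to\infty}\frac1n\sum_{i<n}\P_H(X_i\in U).
\]
It depends only on $U$ and the rooted tree $H$, and not on the rest of the forest. Finite sets have density 0, since a ray visits each vertex at most once. Also $\mu_H(U\cap U'\cap H)\ge\mu_H(U)+\mu_H(U')-1$. Therefore
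\begin{equation}\label{eq:meet}
\mu_H(U)>\tfrac12\ \text{ and }\ \mu_H(U')>\tfrac12\quad\Longrightarrow\quad U\cap U'\cap H\text{ is infinite.}
\end{equation}

Given a function $R(\omega,v)\in\{0,1,\dots,\infty\}$, call a forest $\omega$ \emph{$R$-regular} if every branch $H$ of $\omega$ satisfies
\[
\lim_{r\to\infty}\mu_H\{v:R(\omega,v)\le r\}=1 .
\]

\begin{lemma}\label{lem:density}
If $R$ is invariant and $R(\F,v)<\infty$ a.s.\ for all $v$, then $\F$ is a.s.\ $R$-regular.
\end{lemma}

\begin{proof}
Define a measure on triples consisting of $\F$, $o$ and a ray by $\Q=\E\sum_v\P_{H_{ov}}$, where the sum is over the trunk edges $\{o,v\}$. Its total mass is $\E\,d(o)<\infty$. We claim that the sequence $Y_i=R(\F,X_i)$ is stationary under $\Q$.

Fix a Borel set $A$ of sequences. For a trunk edge $\{u,v\}$ let $g(u,v)=\P_{H_{uv}}\big((Y_0,Y_1,\dots)\in A\big)$, and let $u$ send to $v$ the mass
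\[
\P_{H_{uv}}\big((Y_1,Y_2,\dots)\in A\big)=\frac1{d(v)-1}\sum_{w\ne u}g(v,w),
\]
where $w$ runs over the trunk neighbours of $v$. Each $w$ is counted for $d(v)-1$ choices of $u$, so $v$ receives $\sum_wg(v,w)$ in total. The MTP now reads $\Q\big((Y_1,Y_2,\dots)\in A\big)=\Q\big((Y_0,Y_1,\dots)\in A\big)$, as claimed.

By Birkhoff's theorem, the limiting frequency $\phi_r$ of $\{i:Y_i>r\}$ exists $\Q$-a.e., and $\int\phi_r\,d\Q=\Q(Y_0>r)\to0$. As $\phi_r$ is nonincreasing in $r$, it tends to 0 $\Q$-a.e. Bounded convergence gives the required limit a.s.\ for the branches $H_{ov}$, and invariance gives it for all branches.
\end{proof}

The next lemma is our only use of exchange tolerance.

\begin{lemma}\label{lem:graft}
Let $\P(\F\in\Omega)=1$. For almost every $\omega$, and every edge $e=\{x,y\}$ such that $C_x\neq C_y$ and $C_x$ has at least three ends, there is a forest $\omega'=\pi_e^f\omega\in\Omega$ whose tree $C'$ containing $e$ has the following properties.
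\begin{itemize}
\item[(i)] $C'$ has at least three ends, and the two components of $C'\setminus\{e\}$ are infinite subtrees of $C_x$ and $C_y$, respectively.
\item[(ii)] If $C_y$ has at least two ends, then each of these two subtrees contains a common branch of $\omega$ and $\omega'$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Definition \ref{def:ET} with $S$ a path from $x$ to a fork of $C_x$. Deleting $f$ destroys at most one of three edge-disjoint rays from the fork. So in $\omega\setminus\{f\}$ the component of $x$ has at least two ends, while that of $y$ is infinite. This proves (i).

For (ii), take a ray in either subtree. In both $\omega$ and $\omega'$ it lies in a tree with at least two ends, so all but finitely many of its edges are trunk edges of both forests. The branches of $\omega$ beyond these edges decrease to the empty set. One of them therefore contains no endpoint of $e$ or $f$, and it is a branch of $\omega'$ as well.
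\end{proof}

\begin{theorem}\label{thm:ends}
Almost surely, all components of $\F$ have infinitely many ends.
\end{theorem}

\begin{proof}
Let $R(\omega,v)$ be the distance in $\omega$ from $v$ to the nearest fork, or 0 if $C_v$ has no fork. Let $\Omega$ be the set of $R$-regular forests. In such a forest, consider a branch of a tree with at least three ends. Infinitely many of its vertices are within bounded distance of a fork. So the branch contains infinitely many forks and has infinitely many ends.

Take $\omega\in\Omega$ for which Lemma \ref{lem:graft} holds. By the above, a tree $C_x$ with at least three ends has infinitely many. If $e=\{x,y\}$ joins it to another tree $C_y$, then by (i) $C_y$ contains a branch of $C'$, and this branch has infinitely many ends because $\omega'\in\Omega$. So having infinitely many ends passes from a tree to its neighbours, and $G$ is connected.
\end{proof}

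\begin{theorem}\label{thm:number}
Almost surely, $\F$ is connected or has infinitely many components.
\end{theorem}

\begin{proof}
Let $R_0(\omega,v)$ be the least $r$ such that $B(v,r)$ meets every tree of $\omega$, or 0 if there are infinitely many trees. For $k\ge1$, let $R_k(\omega,v)$ be the largest distance in $\omega$ from $v$ to a vertex of $C_v\cap B(v,k)$. Let $\Omega$ be the set of forests that are $R_k$-regular for all $k\ge0$.

Take $\omega\in\Omega$ for which Lemma \ref{lem:graft} and Theorem \ref{thm:ends} hold, and suppose that it has finitely many trees, but more than one. Apply Lemma \ref{lem:graft} to an edge $e=\{x,y\}$ joining two of them. At least one of $C_x$ and $C_y$ does not contain $f$. The rest of the argument is symmetric in $x$ and $y$, so say that $C_y\subset C'$. Let $H\subset C_x\cap C'$ be a common branch of $\omega$ and $\omega'$. Choose first $k\geq 1$ and then $m$ so that both
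\[
\{v:R_0(\omega,v)\le k\}\qquad\text{and}\qquad\{v:R_k(\omega',v)\le m\}
\]
have density greater than $1/2$ in $H$. By \eqref{eq:meet}, infinitely many $v\in H$ lie in both sets. For each such $v$, the ball $B(v,k)$ contains a vertex of $C_y$, and the path in $C'$ from $v$ to that vertex has length at most $m$. But this path uses $e$, and only finitely many vertices are within distance $m$ of $e$, a contradiction.
\end{proof}

\section{Indistinguishability of components}\label{s:indist}

A \emph{type} is an invariant function $\tau(\omega,v)\in\{0,1\}$ that is constant on each component of $\omega$. An invariant property $\mathcal A$ of components defines the type $\mathbf 1\{C_v\in\mathcal A\}$. A type may also depend on the rest of the forest.

\begin{theorem}\label{thm:indist}
For every type $\tau$, almost surely all components of $\F$ have the same type. If $\F$ is ergodic, this common value is deterministic.
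\end{theorem}

\begin{proof}
Let $\tau_s(\omega,v)=1$ if
\[
\P\big(\tau(\F,v)=1\ \big|\ \F\text{ agrees with }\omega\text{ on }B(v,s)\big)>\tfrac12,
\]
and let $\tau_s(\omega,v)=0$ otherwise, including when the condition has probability 0. This function is invariant and depends only on the restriction of $\omega$ to $B(v,s)$. Put
\[
R(\omega,v)=\inf\{r:\ \tau_s(\omega,v)=\tau(\omega,v)\text{ for all }s\ge r\}.
\]
By L\'evy's 0--1 law, $R(\F,v)<\infty$ a.s. Let $\Omega$ be the set of $R$-regular forests, and take $\omega\in\Omega$ for which Lemma \ref{lem:graft} and Theorem \ref{thm:ends} hold.

Apply Lemma \ref{lem:graft} to an edge $e=\{x,y\}$ joining two trees of $\omega$, and let $H$ be a common branch of $\omega$ and $\omega'$. For large $r$, both $\{v:R(\omega,v)\le r\}$ and $\{v:R(\omega',v)\le r\}$ have density greater than $1/2$ in $H$. By \eqref{eq:meet}, they share a vertex $v\in H$ so far from $e$ and $f$ that $\omega$ and $\omega'$ agree on $B(v,r)$. Then
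\[
\tau(\omega,v)=\tau_r(\omega,v)=\tau_r(\omega',v)=\tau(\omega',v).
\]
By (ii), $H$ can be chosen in $C_x\cap C'$, and also in $C_y\cap C'$. So the types of $C_x$ and $C_y$ in $\omega$ both equal the type of $C'$ in $\omega'$. Thus neighbouring trees have the same type, and $G$ is connected. The common value is an invariant function of $\F$, which gives the last assertion.
\end{proof}

\begin{remark}\label{rem:URG}
Let $(G,o)$ be an ergodic unimodular random graph \cite{AL}. Invariance now means isomorphism invariance, and probabilities in Definition \ref{def:ET} and in the definition of $\tau_s$ are taken given $G$. If $\E\deg(o)<\infty$, then Sections \ref{s:ends} and \ref{s:indist} apply word for word.

The degree assumption serves only to make $\Q$ finite, and it can be removed. Let $\omega^D$ be the set of edges of $\omega$ whose endpoints have degree at most $D$ in $G$. The proof of Lemma \ref{lem:density} works for the branches of each $\F^D$, and we define regularity using these. We claim that a.s.
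\begin{quote}
$(*)$ every branch of a tree of $\F$ with at least three ends contains a fork of some $\F^D$.
\end{quote}
A unimodular random tree has expected degree at most 2 if and only if it a.s.\ has at most two ends \cite[Theorem 6.2]{AL}. Apply this conditionally on the event that $C_o$ contains no fork of any $\F^D$. Monotone convergence as $D\to\infty$ shows that $C_o$ then has at most two ends. In trees that do contain such forks, let each vertex split unit mass among the nearest ones. A branch without any would send infinite mass to a finite set, contrary to the MTP. This proves $(*)$.

Include $(*)$ in the definition of each $\Omega$. Applied to sub-branches, it gives the infinitely many forks needed for Theorem \ref{thm:ends}. Moreover, a fork of $\omega^D$ in a common branch $H$ of $\omega$ and $\omega'$ sends two edge-disjoint rays of $\omega^D$ away from the root of $H$. So $H$ contains a common branch of $\omega^D$ and $(\omega')^D$, which replaces $H$ in the proofs of Theorems \ref{thm:number} and \ref{thm:indist}.

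Hence Theorems \ref{thm:ends}, \ref{thm:number}, \ref{thm:indist} and \ref{thm:USF} hold for every ergodic unimodular random graph. Theorem \ref{thm:MSF} holds for those that satisfy (P1) and (P2). In \cite{T} its extension is stated without this proviso, but the proof there relies on the same two facts, quoted for quasitransitive graphs. We make no claim about the FMSF of unimodular random graphs where they fail.
\end{remark}

\end{document}
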